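\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Hurewicz property and partial sums]{The Hurewicz covering property and partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban proved that a separable zero-dimensional metrizable space has the
Hurewicz property exactly when each of its large open covers has a groupable
subcover. We give a short proof from the definitions. The main difficulty in
the original proof is that the members of a certain natural cover may coincide,
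and it is overcome there by transfinite induction. We show that they are
automatically distinct once a continuous map onto the natural numbers is
included in the construction. The same argument, with real-valued functions,
gives Zdomskyy's extension of the theorem to regular Lindel\"of spaces.
\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is a \emph{Hurewicz space} \cite{Hur} if it satisfies
the following condition, where \emph{almost all} means all but finitely many:
\begin{quote}
Whenever $\cU_1,\cU_2,\dots$ are open covers of $X$, one can choose finite sets
$\cF_n\sbst\cU_n$ so that each point of $X$ lies in $\bigcup\cF_n$ for almost
all $n$.
\end{quote}
Compact spaces trivially satisfy it.

A cover of $X$ is \emph{large} if every point lies in infinitely many of its
members. A large cover is \emph{groupable} if it can be partitioned into finite
sets so that every point is covered by almost all of the parts.
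Ko\v{c}inac and Scheepers \cite{KS} characterized Hurewicz spaces by the
possibility of selecting a groupable cover from a sequence of large covers.
Answering a question of Scheepers \cite{Sch}, Tsaban \cite{Ts} then showed that
one cover at a time is enough. For separable zero-dimensional metrizable
spaces, the Hurewicz property is equivalent to:
\begin{quote}
$(\star)$\quad Each large open cover of $X$ has a groupable subcover.
\end{quote}

We know of two earlier proofs of the hard direction, from $(\star)$ to the
Hurewicz property. Tsaban's proof uses Hurewicz's theorem on continuous images
in the Baire space, a description of bounded sets by slaloms, and the
preservation of $(\star)$ by closed subsets and continuous images. Its core is
a transfinite induction that deals with repeated members of a cover
\cite[Theorem~2]{Ts}. Zdomskyy's proof \cite[Lemma~4]{Zd} is stated in terms of
meager semifilters and applies to all paracompact Lindel\"of spaces. It refines
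the given covers to satisfy a nesting condition and a condition on stars, thins
out an interval partition accordingly, and then analyzes infinite intersections
of the resulting blocks by means of increasing choice functions.

The proof given here applies $(\star)$ once, to an explicit cover of $X$ itself,
and ends with the pigeonhole principle. It needs no transfinite induction, no
auxiliary space, and no condition relating the given covers to one another.
We also prove the other implications, so that no result from the literature on
selection principles is used.

Several ingredients are borrowed. Coding covers by functions goes back to
Hurewicz. The partial sums and the sets $O_k$ below are those of \cite{Ts},
pulled back to $X$, and the final count is a form of the folklore slalom lemma
recorded there. Zdomskyy makes open sets distinct by passing to $X\times\N$ in
the proof of \cite[Theorem~3]{Zd}, for an implication in the opposite direction.
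What appears to be new is that a noncompact space already carries such an extra
coordinate, and that starting the partial sums with it eliminates all
repetitions (Lemma~\ref{distinct}).

\section{Covers without repetitions}

Throughout, $\N=\{0,1,2,\dots\}$ and spaces are nonempty. We begin with the
standard coding of a cover by a function.

\begin{lem}\label{coding}
Let $X$ be a separable zero-dimensional metrizable space.
\begin{enumerate}
\item For each open cover $\cU$ of $X$, there is a continuous
$h\colon X\to\N\sm\{0\}$ such that each set $\{x : h(x)\le m\}$, $m\in\N$, is
covered by finitely many members of $\cU$.
\item If $X$ is not compact, then there is a continuous map from $X$ onto $\N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Cover $X$ by clopen sets $C_1,C_2,\dots$, each contained in a member of
$\cU$, and let $h(x)=\min\{m : x\in C_m\}$.

(2) Apply (1) to a cover with no finite subcover. Then $h$ takes infinitely many
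values. Renumber them as $0,1,2,\dots$.
\end{proof}

A cover is a set of subsets of $X$, so a member that is listed infinitely often
still counts only once toward largeness. The next lemma is what replaces the
transfinite induction of \cite{Ts}.

\begin{lem}\label{distinct}
Let $f_0,f_1,\dots\colon X\to\N$ be continuous, with $f_0(x)<f_1(x)<\cdots$ for
all $x\in X$. If $f_0$ is onto $\N$, then the sets
\[
O_k=\{x\in X : f_n(x)=k\text{ for some }n\}\qquad(k\in\N)
\]
are pairwise distinct, and form a large open cover of $X$.
\end{lem}
\begin{proof}
Each $O_k=\bigcup_n f_n^{-1}(k)$ is open. A point $x$ with $f_0(x)=k$ lies in
$O_k$, but in no $O_j$ with $j<k$. Hence the sets are distinct. Finally, every
$x\in X$ lies in $O_{f_n(x)}$ for all $n$.
\end{proof}

\section{The main theorem}

\begin{thm}[Tsaban \cite{Ts}]\label{main}
Let $X$ be a separable zero-dimensional metrizable space. The following
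assertions are equivalent:
\begin{enumerate}
\item $X$ is a Hurewicz space.
\item Each large open cover of $X$ has a groupable subcover.
\item All countable large open covers of $X$ are groupable.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Impl 2)$ Let $\cU$ be a large open cover. For each $n\ge1$, the
intersections of $n$ distinct members of $\cU$ form an open cover. Apply (1) to
these covers, and collect the members of $\cU$ used to form the selected
intersections. This gives finite sets $\cA_n\sbst\cU$ such that each point lies
in at least $n$ members of $\cA_n$, for almost all $n$. Enlarging these sets, we
may assume that $\cA_n\sbst\cA_{n+1}$ and $|\cA_n|\ge n$. Put
\[
n_0=1,\qquad n_{j+1}=|\cA_{n_j}|+1,\qquad \cG_j=\cA_{n_{j+1}}\sm\cA_{n_j}.
\]
The numbers $n_j$ increase, and the finite sets $\cG_j$ are nonempty and
pairwise disjoint. For almost all $j$, a given point lies in more than
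$|\cA_{n_j}|$ members of $\cA_{n_{j+1}}$, and hence in a member of $\cG_j$.
Thus $\bigcup_j\cG_j$ is a groupable subcover of $\cU$.

$(2\Impl 3)$ Given a countable large open cover, take a groupable subcover with
parts $\cG_0,\cG_1,\dots$. Distribute the unused members among these parts, at
most one to each.

$(3\Impl 1)$ We may assume that $X$ is not compact. Let $\cU_1,\cU_2,\dots$ be
open covers of $X$. By Lemma~\ref{coding}, choose a continuous surjection
$h_0\colon X\to\N$ and, for each $n\ge1$, a function
$h_n\colon X\to\N\sm\{0\}$ coding $\cU_n$ as in part (1) of that lemma.
The partial sums
\[
f_n=h_0+h_1+\dots+h_n\qquad(n\in\N)
\]
satisfy the hypotheses of Lemma~\ref{distinct}. Hence the sets $O_k$ are
distinct and, by (3), form a groupable cover. In other words, there is a
partition of $\N$ into nonempty finite sets $F_0,F_1,\dots$ such that, for each
$x\in X$, the set $\{f_i(x) : i\in\N\}$ meets almost all $F_j$. Put
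\[
b_n=\max(F_n\cup F_{n+1}\cup\dots\cup F_{2n}).
\]

Fix $x\in X$. For almost all $n$, the increasing sequence $f_0(x),f_1(x),\dots$
has a term in each of the disjoint sets $F_n,\dots,F_{2n}$. It then has at least
$n+1$ terms that are at most $b_n$, so
\[
h_n(x)\le f_n(x)\le b_n.
\]
Therefore, finite sets $\cF_n\sbst\cU_n$ covering $\{x : h_n(x)\le b_n\}$ are as
required in the Hurewicz property.
\end{proof}

\begin{rem}
That (1) implies (3) is due to Scheepers \cite[Lemma~3]{Sch}; see also
\cite[Lemma~8]{KS}. Taking intersections of $n$ distinct members is a standard
device. Here it yields (2) directly, so there is no need to know in advance that
large covers have countable large subcovers.
\end{rem}

Zero-dimensionality served only to make the functions integer-valued. Allowing
real values, we obtain the theorem in the generality of \cite{Zd}, since a
Hausdorff Lindel\"of space is paracompact exactly when it is regular.

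\begin{thm}[Zdomskyy \cite{Zd}]
The assertions of Theorem~\ref{main} are equivalent for every regular
Lindel\"of space $X$.
\end{thm}
\begin{proof}
The proofs of $(1\Impl2)$ and $(2\Impl3)$ used no assumption on $X$. We prove
$(3\Impl1)$, again for noncompact $X$.

Let $\cU$ be an open cover. As $X$ is Lindel\"of and completely regular, there
are continuous $u_1,u_2,\dots\colon X\to[0,1]$ with no common zero, each
vanishing outside some member of $\cU$. The function
$h=1/\sum_{i\ge1}2^{-i}u_i$ is continuous and at least $1$. If
$u_1(x)=\dots=u_m(x)=0$, then $h(x)\ge2^m>m$. So $\{x : h(x)\le m\}$ is covered
by finitely many members of $\cU$.

If $\cU$ has no finite subcover, then $h$ is unbounded, and there are points
$x_0,x_1,\dots$ with $h(x_k)$ strictly increasing to infinity. Composing $h$
with a piecewise linear function, we get a continuous
$h_0\colon X\to[0,\infty)$ with $h_0(x_k)=k$ for all $k$.

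Given open covers $\cU_1,\cU_2,\dots$, let $h_n\ge1$ be the function constructed
above for $\cU_n$. Put $f_n=h_0+\dots+h_n$ and
\[
O_k=\{x\in X : |f_n(x)-k|<1\text{ for some }n\}\qquad(k\in\N).
\]
These open sets are distinct, since $x_k\in O_k\sm O_j$ for $j<k$. They form a
large cover, since $f_n(x)\to\infty$ for each $x$. By (3), this cover is
groupable. Let $F_0,F_1,\dots$ be the corresponding partition of the index set
$\N$, and put $b_n=\max(F_n\cup\dots\cup F_{3n})$.

Fix $x\in X$. For almost all $n$, we have $x\in O_k$ for at least $2n+1$ indices
$k\le b_n$. Each of the $n$ numbers $f_0(x),\dots,f_{n-1}(x)$ accounts for at
most two such indices. Hence $|f_i(x)-k|<1$ for some $i\ge n$ and $k\le b_n$,
and so $h_n(x)\le f_i(x)<b_n+1$. It remains to cover
$\{x : h_n(x)\le b_n+1\}$ by finitely many members of $\cU_n$.
\end{proof}

\end{document}
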